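\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ht}{\mathcal{H}_2}
\newcommand{\Hi}{\mathcal{H}_\infty}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rs}{r_{\mathrm{s}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{$\Ht$ stationary reduced models are nearly optimal\\ for randomly perturbed systems}
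\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The accuracy of locally $\Ht$ optimal reduced order models is analyzed. In practice such models compete with balanced truncation, but an error bound in terms of the Hankel singular values has been missing. We prove one in the sense of smoothed analysis. The residues of an arbitrary stable scalar system with $n$ simple poles are perturbed by random relative errors of size $\eps$. Then, with high probability, every stationary point of the $\Ht$ error, of every order, is nearly globally optimal in both the $\Ht$ and the $\Hi$ norm. For poles in a fixed sector, the approximation factor is quasi-polynomial, and the loss in order is polylogarithmic, in $n$, $1/\eps$ and the ratio of the extreme pole moduli. No symmetry or sign condition is imposed. An example shows that without the perturbation a strict local minimizer can be exponentially worse than the best model of half its order.
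\end{abstract}

\section{Introduction}

Let an asymptotically stable system with one input and one output be given by
\[
\dot{\mathbf{x}}(t)=\mathbf{A}\mathbf{x}(t)+\mathbf{b}u(t),\qquad y(t)=\mathbf{c}^*\mathbf{x}(t),
\]
with $\mathbf{A}\in\C^{n\times n}$ and $\mathbf{b},\mathbf{c}\in\C^n$. Its transfer function is $H(s)=\mathbf{c}^*(s\mathbf{I}-\mathbf{A})^{-1}\mathbf{b}$. In $\Ht$ optimal model reduction one tries to solve
\begin{equation}\label{eq:problem}
\min_{G\in\cR_r}\|H-G\|_{\Ht},
\end{equation}
where $\cR_r$ is the set of stable, strictly proper rational functions of degree at most $r<n$. The problem is not convex. Practical methods, above all the iterative rational Krylov algorithm (IRKA) \cite{GAB}, only look for a model that satisfies the first order conditions of \cite{ML}. It is therefore natural to ask how large the error of such a stationary model can be.

For balanced truncation, the error is bounded a priori by the Hankel singular values $\sigma_1(H)\ge\dots\ge\sigma_n(H)$, see \cite{Glover}. Beattie, Gugercin and Mehrmann \cite[Section 3]{BGM} point out that IRKA generally produces smaller $\Ht$ errors than balanced truncation, although no bound of this kind is known for it. Work on the convergence of the iteration \cite{FBG,MBDG} and on the number of stationary points \cite{LKD} does not address their accuracy. The closest results come from approximation theory. For certain Markov functions \cite{BStW} and complex Cauchy transforms \cite{BY}, the stationary point is unique in all large orders. For functions with finitely many branch points, Baratchart, Stahl and Yattselev \cite[Section 3]{BSY} proved that all irreducible stationary points attain the optimal geometric rate. These theorems are asymptotic in $r$ and use the special analytic structure of a fixed irrational function. We know of no comparable result for systems of finite order with arbitrary complex poles and residues.

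We treat this general case by smoothed analysis \cite{ST}: the system is arbitrary, but it is subject to a small random perturbation. Our contributions are as follows.
\begin{enumerate}[(i)]
\item Theorem \ref{thm:main} bounds the error of all stationary models of all orders on a single event of probability at least $1-\delta$.
\item As a consequence, Corollary \ref{cor:norms} shows that every stationary model $\Hh$ of order $r$ satisfies
\[
\|H-\Hh\|_{\Ht}\le\cK\inf_{G\in\cR_{r-\rs}}\|H-G\|_{\Ht},\qquad
\|H-\Hh\|_{\Hi}\le 2n\,\cK\,\sigma_{r-\rs+1}(H).
\]
Here $\rs$ counts the poles of $\Hh$ that are unusually large or unusually close to the imaginary axis. If the poles of $H$ lie in a fixed sector, $\kappa$ is the ratio of their extreme moduli and $\eps$ is the size of the perturbation, then $\log\cK$ and $\rs$ are $O(\log^3\frac{n\kappa}{\eps\delta})$.
\item Proposition \ref{prop:bad} shows that bounds of this strength do not hold for all systems, even if only strict local minimizers are considered.
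\end{enumerate}

Two difficulties have to be overcome. First, the denominator of a stationary model is orthogonal with respect to a complex bilinear form, which may degenerate. We show that the error remains under control as long as this form has only few small singular values. Second, the form depends on the interpolation points, and these depend on the perturbation. We therefore bound the number of small singular values for all choices of interpolation points at once. The probabilistic tools are fractional moments as in \cite{AM} and an estimate for several small singular values in the spirit of \cite{Minami}. Anti-concentration has been applied to classical Pad\'e approximants of random power series in \cite{DV}.

Section \ref{sec:setting} recalls the optimality conditions and describes the perturbation. Section \ref{sec:tools} contains the analytic and probabilistic estimates, and Section \ref{sec:main} derives the error bounds from them. The example is constructed in Section \ref{sec:example}.

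\subsection{Notation}

We write $\C_-$ and $\C_+$ for the open left and right half planes. The imaginary axis is understood to include $\infty$. The norms are $\|F\|_{\Ht}^2=\frac1{2\pi}\int_\R|F(\ii\omega)|^2\dd\omega$ and $\|F\|_{\Hi}=\sup_{\omega\in\R}|F(\ii\omega)|$. The space of polynomials of degree \emph{less than} $m$ is $\cP_m$. For a polynomial $q$ we set $q^\#(s)=\overline{q(-\bar s)}$, so that $|q^\#|=|q|$ on the imaginary axis. Zeros and poles are counted with multiplicity, and $|J|$ is the length of an interval $J$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{Stationary reduced models}\label{sec:setting}

The first order conditions for \eqref{eq:problem} say that the reduced model interpolates twice at the mirror images of its poles.

\begin{theorem}[\cite{ML,Levin}, see also {\cite[Section 3]{BSY}}]
Let $\Hh=p/q\in\cR_r$ have exact degree $r$. If $\Hh$ is a critical point of $\|H-\cdot\|_{\Ht}^2$ with respect to the coefficients of $p$ and $q$, then
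\begin{equation}\label{eq:ML}
\Phi:=\frac{qH-p}{(q^\#)^2}\quad\text{has no poles in }\C_+ .
\end{equation}
\end{theorem}

We call $\Hh=p/q$ a \emph{stationary model of order $r$} if $q$ is monic of degree $r$ with all zeros in $\C_-$, $\deg p<r$, and \eqref{eq:ML} holds. This covers the local minimizers of degree $r$, also in the real version of \eqref{eq:problem}, as well as saddle points and the stable fixed points of IRKA. For $r\ge n$, condition \eqref{eq:ML} forces $\Hh=H$, so we always take $1\le r<n$. Our main object is the function
\begin{equation}\label{eq:w}
w:=q\,\Phi=(H-\Hh)\Big(\frac{q}{q^\#}\Big)^2 .
\end{equation}
It has the same modulus as the error on the imaginary axis, it vanishes at $\infty$, and its poles are among those of $H$.

\subsection{Random perturbation of the residues}

The following assumption is in force until the end of Section \ref{sec:main}.

\begin{assumption}\label{ass}
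Let $n\ge2$, let $\lambda_1,\dots,\lambda_n\in\C_-$ be distinct, let $\phi_1,\dots,\phi_n\in\C\setminus\{0\}$, and let $\eps,\delta\in(0,\frac12]$. The transfer function is
\[
H(s)=\sum_{j=1}^n\frac{\phi_j(1+\eps\xi_j)}{s-\lambda_j}.
\]
The indices are partitioned into blocks of size one or two. For a block $\{j\}$ we have $\xi_j=\alpha_j$, and for a block $\{j,l\}$ with $j<l$ we have $\xi_j=\overline{\xi_l}=\alpha_j+\ii\alpha_l$. The variables $\alpha_1,\dots,\alpha_n$ are independent and uniformly distributed on $[-1,1]$.
\end{assumption}

If conjugate poles are paired, a real system stays real. The location of the poles enters our bounds through a single number $L$. We set
\[
\rho=\max_j|\lambda_j|,\qquad \Delta(\omega)=\min_j|\ii\omega-\lambda_j|,\qquad
L=\int_{-2\rho}^{2\rho}\frac{\dd\omega}{\Delta(\omega)},\qquad \ell=\log\frac{nL}{\eps\delta}.
\]
The function $\Delta$ is $1$-Lipschitz and satisfies $|\omega|-\rho\le\Delta(\omega)\le|\omega|+\rho$. In particular, $L>1$ and $\ell>1$.

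\section{Tame functions and regular weights}\label{sec:tools}

The aim of this section is Proposition \ref{prop:tame}. It states that near the imaginary axis $w$ behaves like a polynomial of degree $O(L\ell)$, however large $r$ is.

\subsection{Conformal charts along the imaginary axis}

Put $\omega_1=-8\rho$, $\Delta_\nu=\Delta(\omega_\nu)$ and $\omega_{\nu+1}=\omega_\nu+\Delta_\nu/8$, and let $N$ be the last index with $\omega_N\le8\rho$. We use the M\"obius maps
\[
\psi_0(\zeta)=\ii\rho/\zeta,\qquad \psi_\nu(\zeta)=\ii(\omega_\nu+\Delta_\nu\zeta),\quad \nu=1,\dots,N.
\]
Each of them sends the real axis to the imaginary axis, and the open unit disk to a set without poles of $H$. The arcs $\psi_\nu([-\frac18,\frac18])$ cover the imaginary axis. We write $I=[-\frac16,\frac16]$.

\begin{lemma}\label{lem:charts}
We have $N\le50L$. For $1\le\nu\le N$ we have $\Delta_\nu\ge(7/8)^N\rho$, and there are intervals $J,J'\subset I$ of length at least $1/72$ with $\psi_{\nu-1}(J)=\psi_\nu(J')$.
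\end{lemma}

\begin{proof}
On $[\omega_\nu,\omega_{\nu+1}]$ we have $\frac78\Delta_\nu\le\Delta\le\frac98\Delta_\nu$, so the integral of $1/\Delta$ over this interval is at least $1/9$. All these intervals lie in $[-10\rho,10\rho]$. Hence $N\le9(L+2\log9)\le50L$. The bound on $\Delta_\nu$ follows from $7\rho\le\Delta_1\le9\rho$. As the common arc, take $\ii[-9\rho,-8\rho]$ if $\nu=1$, and $\ii[\omega_\nu-\Delta_{\nu-1}/24,\omega_\nu]$ otherwise.
\end{proof}

\subsection{Tame functions}

\begin{definition}
Let $f\not\equiv0$ be meromorphic near the disk $|\zeta|\le\frac14$. Write $f=gP_1/P_2$, where $P_1$ and $P_2$ are the monic polynomials formed with the zeros and the poles of $f$ in this disk. We call $f$ \emph{$d$-tame} if
\[
\deg P_1+\deg P_2\le d\qquad\text{and}\qquad
\gamma(f):=\max_{|\zeta|\le1/6}|g|\le e^d\min_{|\zeta|\le1/6}|g|.
\]
\end{definition}

The product and the quotient of a $d$-tame and a $d'$-tame function are $(d+d')$-tame. The next lemma collects two standard facts in the form in which we need them.

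\begin{lemma}\label{lem:tame}
Let $f\not\equiv0$ be analytic in the unit disk.
\begin{enumerate}[(a)]
\item If $\max_{|\zeta|\le1/2}|f|\le e^d\max_{|\zeta|\le1/8}|f|$, then $f$ is $Cd$-tame.
\item Let $f$ be $d$-tame. Then $|f|\le\gamma(f)$ on $I$, and $|f(\zeta)|\le\gamma(f)|\zeta|$ on $I$ if $f(0)=0$. Every interval $J\subset I$ has a subset of measure at least $|J|/2$ on which $|f|\ge\gamma(f)(|J|/24)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Normalize $\max_{|\zeta|\le1/2}|f|=1$ and choose $|\zeta_0|\le\frac18$ with $|f(\zeta_0)|\ge e^{-d}$. Let $\zeta_1,\dots,\zeta_m$ be the zeros of $f$ in $|\zeta|\le\frac14$, and let
\[
B(\zeta)=\prod_{j=1}^m\frac{2(\zeta-\zeta_j)}{1-4\overline{\zeta_j}\zeta}.
\]
Then $|f/B|\le1$ for $|\zeta|\le\frac12$. Thus $e^{-d}\le|B(\zeta_0)|\le(2/3)^m$, which gives $m\le3d$. The function $-\log|f/B|$ is nonnegative and harmonic in $|\zeta|<\frac14$, and it is at most $d$ at $\zeta_0$. By Harnack's inequality it is at most $15d$ for $|\zeta|\le\frac16$. On that disk we also have $\frac56\le|1-4\overline{\zeta_j}\zeta|\le\frac76$, and the claim follows.

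(b) Here $P_2=1$, and each linear factor of $P_1$ has modulus less than one on $I$. This gives the upper bounds. By P\'olya's theorem \cite{Polya}, for a monic polynomial $P$ of degree $m\ge1$ the set $\{\zeta\in\R:|P(\zeta)|\le h^m\}$ has measure at most $4h$. Taking $h=|J|/8$ and using $8e<24$ gives the lower bound.
\end{proof}

\subsection{Regular weights}

Fix distinct points $t_1,\dots,t_n$ in the closed unit disk. For a vector $\mu$ of nonzero complex weights and polynomials $x,y$, we define
\[
[x,y]=\sum_{j=1}^n\mu_jx(t_j)y(t_j),\qquad
\|x\|^2=\sum_{j=1}^n|\mu_j||x(t_j)|^2,\qquad
R_x(z)=\sum_{j=1}^n\frac{\mu_jx(t_j)}{z-t_j}.
\]
Then $|[x,y]|\le\|x\|\|y\|$, and the seminorm $\|\cdot\|$ is a norm on $\cP_n$.

\begin{definition}
Let $k\ge1$ be an integer and $0<\eta\le1$. The weight $\mu$ is \emph{$(k,\eta)$-regular} if, for every $m\le n$ and every $k$-dimensional subspace $X\subset\cP_m$, there are nonzero $x\in X$ and $y\in\cP_m$ with $|[x,y]|\ge\eta\|x\|\|y\|$.
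\end{definition}

In other words, the form has fewer than $k$ singular values below $\eta$ on each $\cP_m$. We will compare it with the Hermitian inner product that belongs to $\|\cdot\|$. Let $\pi_0,\dots,\pi_n$ be the monic orthogonal polynomials of this inner product, where $\pi_n(z)=\prod_j(z-t_j)$.

\begin{lemma}\label{lem:arnoldi}
Let $1\le m\le n$. Then $\pi_m$ has no zeros in $|z|>1$. For $|z|\ge2$ and $y\in\cP_m$,
\begin{equation}\label{eq:arnoldi}
\frac12\le\Big|\frac{z\pi_{m-1}(z)}{\pi_m(z)}\Big|\le2
\qquad\text{and}\qquad |y(z)|\,\|\pi_m\|\le\|y\|\,|\pi_m(z)|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf{h}$ be the row vector of the polynomials $\pi_j/\|\pi_j\|$, $0\le j<m$. Let $\mathbf{T}$ be the matrix, in this basis, of the compression of multiplication by $z$ to $\cP_m$. It is a contraction. The Arnoldi relation gives
\[
\mathbf{h}(z)=\frac{\pi_m(z)}{\|\pi_{m-1}\|}\,\mathbf{e}_m^T(z\mathbf{I}-\mathbf{T})^{-1},\qquad|z|>1.
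\]
Since $\mathbf{h}(z)\ne0$, we have $\pi_m(z)\ne0$. The last entry shows that $z\pi_{m-1}(z)/\pi_m(z)$ is a diagonal entry of $(\mathbf{I}-\mathbf{T}/z)^{-1}$. For $|z|\ge2$, this matrix has norm at most $2$ and Hermitian part at least $\frac12\mathbf{I}$. The second bound follows from $|y(z)|\le\|y\|\|\mathbf{h}(z)\|_2$ and $\|\pi_m\|\le\|z\pi_{m-1}\|\le\|\pi_{m-1}\|$.
\end{proof}

The following lemma is the deterministic core of the proof.

\begin{lemma}\label{lem:core}
Let $\mu$ be $(k,\eta)$-regular. Let $Q$ be a polynomial of degree $r$, $1\le r<n$, with $R_Q(z)=O(z^{-r})$ as $z\to\infty$. Then $\zeta\mapsto(QR_Q)(1/\zeta)$ is analytic in the unit disk and $C(k+\log\frac1\eta)$-tame.
\end{lemma}

\begin{proof}
Analyticity is clear. The hypothesis means that $[Q,y]=0$ whenever $\deg y\le r-2$. Call a function $F$ \emph{nearly polynomial} if $F=u+v$, where $u\ne0$ is a polynomial of degree at most $2k$, the function $v$ is analytic in $|z|>1$ with $v(\infty)=0$, and
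\[
\max_{|z|=2}|v|\le\frac{3U}{\eta},\qquad U:=\max_{|z|=2}|u|.
\]
For such $F$ and $|z|=2$ we have $u(z)=\frac1{2\pi\ii}\oint_{|\tau|=8}\frac{F(\tau)}{\tau-z}\dd\tau$, so that $U\le\frac43\max_{|\tau|=8}|F|$. Hence $\zeta^{2k}F(1/\zeta)$ satisfies the hypothesis of Lemma \ref{lem:tame}(a) with $e^d=6\cdot16^k/\eta$. It follows that $F(1/\zeta)$ is $C(k+\log\frac1\eta)$-tame.

Put $m_-=\max\{r-k,0\}$ and $m_+=\min\{r+k,n\}$. We will find nonzero $a_1,a_2\in\cP_k$ for which
\[
F_1=\frac{a_1Q}{\pi_{m_-}}\qquad\text{and}\qquad F_2=a_2\,\pi_{m_+}R_Q
\]
are nearly polynomial. This suffices, because
\[
QR_Q=\frac{F_1F_2}{a_1a_2}\cdot\frac{\pi_{m_-}}{\pi_{m_+}}.
\]
Indeed, $a_1$ and $a_2$ are nearly polynomial. The last factor is a product of at most $2k$ quotients $\pi_{m-1}/\pi_m$, and by \eqref{eq:arnoldi} each of these is $2$-tame in the variable $\zeta=1/z$.

\emph{Choice of $a_1$.} If $r\le k$, take $a_1=1$. Otherwise let $m=r-k$, and let $\Pi$ be the Hermitian orthogonal projection onto $\cP_m$. The space $X=Q\cP_k$ has dimension $k$, and $[x,y]=0$ for all $x\in X$ and $y\in\cP_m$. We claim that some nonzero $x=a_1Q\in X$ satisfies
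\begin{equation}\label{eq:proj}
\eta\|\Pi x\|\le\|x-\Pi x\|.
\end{equation}
This is clear if $\Pi$ is not injective on $X$. If it is injective, regularity applied to $\Pi X$ gives nonzero $x\in X$ and $y\in\cP_m$ with
\[
\eta\|\Pi x\|\|y\|\le|[\Pi x,y]|=|[x-\Pi x,y]|\le\|x-\Pi x\|\|y\|.
\]
Now divide $x=u\pi_m+y_0$ with $y_0\in\cP_m$. Then $u\ne0$ and $\deg u<2k$. Since $\|x-\Pi x\|\le\|u\pi_m\|\le U\|\pi_m\|$, inequality \eqref{eq:proj} gives
\[
\|y_0\|\le\|x\|+U\|\pi_m\|\le\frac{3U}{\eta}\|\pi_m\|.
\]
By \eqref{eq:arnoldi}, the function $v=y_0/\pi_m$ obeys the required bound.

\emph{Choice of $a_2$.} If $r+k\ge n$, take $a_2=1$. Then $F_2=\pi_nR_Q$ is a polynomial of degree at most $k$. It is nonzero because $Q$ cannot vanish at all $t_j$. Otherwise let $m=r+k<n$. Regularity applied to $Q\cP_k\subset\cP_m$ gives nonzero $x=a_2Q$ and $y\in\cP_m$ with $|[x,y]|\ge\eta\|x\|\|y\|$. Comparing residues shows that $F_2=u+v$, where $v=R_{x\pi_m}$ and $u$ is a polynomial. The decay of $R_Q$ gives $\deg u<2k$. The function $vy/\pi_m$ is analytic in $|z|>1$ and is $O(z^{-2})$. Therefore
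\[
[x,y]=\frac1{2\pi\ii}\oint_{|z|=2}F_2\,\frac{y}{\pi_m}\dd z=\frac1{2\pi\ii}\oint_{|z|=2}u\,\frac{y}{\pi_m}\dd z.
\]
With \eqref{eq:arnoldi} we obtain $0<\eta\|x\|\|\pi_m\|\le2U$. Thus $u\ne0$, and $|v|\le\|x\|\|\pi_m\|\le2U/\eta$ on $|z|=2$.
\end{proof}

\subsection{Random weights}

We first show that one given weight is regular with very high probability.

\begin{lemma}\label{lem:prob}
There is an absolute constant $C_0$ with the following property. Let $\mu_j=\mu_j^0(1+\eps\xi_j)$ with deterministic $\mu_j^0\ne0$, and suppose that $\theta:=C_0(n^5\eta/\eps)^{1/4}\le1$. Then $\mu$ is $(k,\eta)$-regular with probability at least $1-2n\theta^k$.
\end{lemma}

\begin{proof}
Fix $m$ with $k\le m\le n$. We show that regularity fails on $\cP_m$ with probability at most $2\theta^k$. Choose square roots of the $\mu_j^0$. Let the columns of $\mathbf{V}\in\C^{n\times m}$ be an orthonormal basis of the space of vectors $((\mu_j^0)^{1/2}x(t_j))_j$, $x\in\cP_m$. If $\mathbf{x},\mathbf{y}$ are the coordinates of $x,y$ in this basis, then
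\[
[x,y]=\mathbf{y}^T\mathbf{M}\mathbf{x},\qquad
\mathbf{M}=\mathbf{V}^T(\mathbf{I}+\eps\operatorname{diag}\xi)\mathbf{V},\qquad
\|x\|^2\le2\|\mathbf{x}\|_2^2.
\]
By the Cauchy--Binet formula, $D(\xi)=\det\mathbf{M}$ is a nonzero polynomial that is affine in each $\xi_j$. The substitution $\alpha\mapsto\xi$ is linear and invertible. Hence $D$ is a nonzero polynomial in $\alpha$, of degree at most two in each variable. In particular, the complex symmetric matrix $\mathbf{K}=\mathbf{V}\mathbf{M}^{-1}\mathbf{V}^T$ exists almost surely. Its nonzero singular values are those of $\mathbf{M}^{-1}$. If regularity fails on $\cP_m$, then $\|\mathbf{M}\mathbf{x}\|_2\le2\eta\|\mathbf{x}\|_2$ on a subspace of dimension $k$. The $k$-th largest singular value of $\mathbf{K}$ is then at least $1/(2\eta)$.

In this case there is an index set $S$ with $|S|\in\{k,k+1\}$ and
\begin{equation}\label{eq:minor}
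|\det\mathbf{K}_{S,S}|\ge(4n\eta)^{-|S|}.
\end{equation}
We construct it by Bunch--Parlett pivoting \cite{BP}, starting from $S=\emptyset$. Suppose that \eqref{eq:minor} holds and $|S|<k$. The symmetric matrix $\mathbf{K}'=\mathbf{K}-\mathbf{K}_{:,S}\mathbf{K}_{S,S}^{-1}\mathbf{K}_{S,:}$ vanishes in the rows and columns of $S$. It differs from $\mathbf{K}$ by a matrix of rank less than $k$, so its largest entry has modulus $\tau\ge1/(2n\eta)$. If a diagonal entry has modulus at least $\tau/2$, add its index to $S$. Otherwise add the two indices of a largest entry; their principal minor has modulus at least $3\tau^2/4$. In both cases $\det\mathbf{K}_{S,S}$ is multiplied by the selected minor of $\mathbf{K}'$, so \eqref{eq:minor} persists.

It remains to estimate the probability of \eqref{eq:minor} for a fixed $S$. From $D(\xi+h)=D(\xi)\det(\mathbf{I}+\eps\operatorname{diag}(h)\mathbf{K})$ we get
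\[
\eps^{|S|}\det\mathbf{K}_{S,S}=\frac{\partial_SD}{D},\qquad\partial_S=\prod_{j\in S}\frac{\partial}{\partial\xi_j}.
\]
Condition on the blocks that do not meet $S$. Then $D$ is almost surely a nonzero polynomial in at most $2|S|$ of the variables $\alpha_j$. Let $A$ be the largest modulus of its coefficients. Each $\partial/\partial\xi_j$ at most doubles the sum of the moduli of the coefficients, so $|\partial_SD|\le18^{|S|}A$.

Let $f$ be a polynomial of degree at most two in one variable, and let $f_i\ne0$ be any of its coefficients. Then
\[
\mathbb{E}|f(\alpha_1)|^{-1/4}\le C|f_i|^{-1/4}.
\]
To see this, factor $f$ and combine the Cauchy--Schwarz inequality with $\mathbb{E}|\alpha_1-z|^{-1/2}\le C\max\{1,|z|\}^{-1/2}$. Applying this bound to one variable after another gives the conditional estimate $\mathbb{E}|D|^{-1/4}\le C^{|S|}A^{-1/4}$. Hence
\[
\mathbb{E}|\det\mathbf{K}_{S,S}|^{1/4}\le(C\eps^{-1/4})^{|S|}.
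\]
By Markov's inequality, \eqref{eq:minor} has probability at most $(\theta/n)^{|S|}$ for a suitable $C_0$. Summing over $S$ gives at most $\theta^k+\theta^{k+1}\le2\theta^k$.
\end{proof}

The weights of a stationary model contain the factors $q^\#(\lambda_j)^{-2}$, which depend on $\xi$. We handle them by a net whose size does not grow exponentially with the degree. The argument follows the classical entropy estimates for analytic functions \cite{KT}. Let $\mathcal{Q}$ be the set of monic polynomials of degree less than $n$ with all zeros in $\C_-$.

\begin{lemma}\label{lem:net}
For $0<\eta\le1$ there is a deterministic set $\mathcal{Q}_0\subset\mathcal{Q}$ with at most $\exp(CL\log^2(nL/\eta))$ elements and the following property. For each $q\in\mathcal{Q}$ there are $q_0\in\mathcal{Q}_0$ and $\beta\ne0$ such that
\[
\Big|\beta\,\frac{q_0^\#(\lambda_j)^2}{q^\#(\lambda_j)^2}-1\Big|\le\eta,\qquad j=1,\dots,n.
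\]
\end{lemma}

\begin{proof}
The function $u_j(s)=\log(s-\lambda_j)-\log(s-\lambda_1)$, with principal branches, is analytic in $\C_+$ and continuous up to the imaginary axis, and $u_j(\infty)=0$. Let $\varpi_q$ be the sum of the harmonic measures of $\C_+$ at the zeros of $q^\#$. Its mass is less than $n$, and Poisson's formula gives
\[
\frac{q^\#(\lambda_j)}{q^\#(\lambda_1)}=\exp\int u_j\dd\varpi_q.
\]
For fixed $\nu$, the points $t_j=1/\psi_\nu^{-1}(\lambda_j)$ lie in the closed unit disk, and
\begin{equation}\label{eq:series}
u_j(\psi_\nu(\zeta))=u_j(\psi_\nu(0))+\sum_{i\ge1}\frac{t_1^i-t_j^i}{i}\,\zeta^i,\qquad\zeta\in I.
\end{equation}
Thus $u_j$ varies by less than one on each arc $\psi_\nu(I)$. Consecutive arcs overlap, so $|u_j|\le N+1$ on the axis. All coefficients in \eqref{eq:series} are therefore bounded by $N+1$.

Partition the axis into Borel sets $E_\nu\subset\psi_\nu([-\frac18,\frac18])$ and put $M=\lceil\log(16n/\eta)\rceil$. To each $q$ we associate the moments
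\[
\int_{E_\nu}\big(\psi_\nu^{-1}(s)\big)^i\dd\varpi_q(s)\in[-n,n],\qquad0\le\nu\le N,\quad0\le i\le M.
\]
The terms with $i>M$ in \eqref{eq:series} contribute at most $n8^{-M}\le\eta/16$ to $\int u_j\dd\varpi_q$. Cover $[-n,n]^{(N+1)(M+1)}$ by a grid of cubes of side $\eta/(8(N+1)^2(M+1))$. Form $\mathcal{Q}_0$ by selecting one polynomial for each cube that contains a moment vector. Since $N\le50L$, its size is as stated. If $q$ and $q_0$ belong to the same cube, their integrals of $u_j$ differ by at most $\eta/4$. The assertion follows with $\beta=q^\#(\lambda_1)^2/q_0^\#(\lambda_1)^2$, because $e^{\eta/2}-1\le\eta$.
\end{proof}

\begin{proposition}\label{prop:tame}
With probability at least $1-\delta$, the following holds for $d=CL\ell$. For every stationary model of order $1\le r<n$ and every $\nu=0,\dots,N$, the function $w\circ\psi_\nu$ is analytic in the unit disk and $d$-tame.
\end{proposition}

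\begin{proof}
Given $\nu$, let $s_\nu(z)=\psi_\nu(1/z)$, $t_j=s_\nu^{-1}(\lambda_j)$ and $\iota=\min\{\nu,1\}$. Then $0<|t_j|\le1$. For $1\le r<n$ and any $q\in\mathcal{Q}$, consider the weight
\begin{equation}\label{eq:weights}
\mu_j=\frac{\phi_j(1+\eps\xi_j)}{s_\nu'(t_j)\,t_j^{2\iota r}\,q^\#(\lambda_j)^2},\qquad j=1,\dots,n.
\end{equation}
Since $n^5/\eps\le e^{5\ell}$, we can choose $\eta=ce^{-9\ell}\le\frac13$ with $C_0(3n^5\eta/\eps)^{1/4}\le e^{-\ell}$. Apply Lemma \ref{lem:prob}, with $3\eta$ in place of $\eta$, to all $\nu$, all $r$ and all $q\in\mathcal{Q}_0$. The probability that one of these weights is not $(k,3\eta)$-regular is at most
\[
2n^2(N+1)\,|\mathcal{Q}_0|\,e^{-k\ell}\le\exp(CL\ell^2-k\ell).
\]
This is at most $e^{-\ell}\le\delta$ for a suitable integer $k\le CL\ell$. Assume from now on that all these weights are $(k,3\eta)$-regular.

Regularity is not affected by a common nonzero factor. A relative change of at most $\eta$ in each $\mu_j$ changes $[x,y]$ by at most $\eta\|x\|\|y\|$, and it at most doubles $\|x\|\|y\|$. By Lemma \ref{lem:net}, the weight \eqref{eq:weights} is therefore $(k,\eta)$-regular for all $\nu$, all $r$ and \emph{all} $q\in\mathcal{Q}$.

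Now let $p/q$ be stationary of order $r$. By \eqref{eq:ML}, the function $\Phi$ has at most simple poles at the $\lambda_j$ and no others, and $\Phi(s)=O(s^{-r-1})$ at $\infty$. Set
\[
Q(z)=z^{\iota r}q(s_\nu(z)),\qquad F(z)=z^{-\iota r}\Phi(s_\nu(z)).
\]
Since $q$ has no imaginary zeros, $Q$ is a polynomial of degree $r$. The function $F$ is regular at $z=0$ and is $O(z^{-r})$ at $\infty$. Its only possible poles are simple poles at the $t_j$, with residues $\mu_jQ(t_j)$. Hence $F=R_Q$ and $QR_Q=w\circ s_\nu$. Lemma \ref{lem:core} completes the proof, as $k+\log\frac1\eta\le CL\ell$.
\end{proof}

\section{Error bounds for all stationary models}\label{sec:main}

Let $\Hh=p/q$ be stationary. We call a zero $\widehat\lambda$ of $q$ a \emph{stray pole} if
\[
|\widehat\lambda|\ge4\rho\qquad\text{or}\qquad|\re\widehat\lambda|\le\tfrac16\Delta(\im\widehat\lambda),
\]
and we denote the number of stray poles by $\rs$. Let $\chi(s)=\rho/(s+\rho)$. On the imaginary axis we have $\re\chi=|\chi|^2$, and $|\chi(\ii\omega)|^2\dd\omega/(\pi\rho)$ is a probability measure.

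\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. With probability at least $1-\delta$, the following is true for all $1\le r<n$ and all stationary models $\Hh$ of order $r$. The number of stray poles satisfies $\rs\le CL^2\ell$. Moreover, with
\[
\cK=\exp\big(CL\ell\,(L+\log r)\big),
\]
every proper rational function $G$ of degree at most $r-\rs$ without imaginary poles satisfies
\begin{equation}\label{eq:main}
|(H-\Hh)(\ii\omega)|\le\cK\,|\chi(\ii\omega)|\int_\R|(H-G)(\ii\tau)|\,\frac{|\chi(\ii\tau)|^2}{\pi\rho}\dd\tau,\qquad\omega\in\R.
\end{equation}
\end{theorem}

\begin{proof}
We work on the event of Proposition \ref{prop:tame}, with $d\ge1$, and write $E=H-\Hh$. Recall from \eqref{eq:w} that $|E|=|w|$ on the axis.

\emph{Step 1: stray poles.} A point with $|\widehat\lambda|\ge4\rho$ lies in $\psi_0(\{|\zeta|\le\frac14\})$. Any other stray pole has $\im\widehat\lambda\in[\omega_\nu,\omega_{\nu+1}]$ for some $1\le\nu\le N$. Its preimage $\widehat\zeta$ under $\psi_\nu$ satisfies $|\re\widehat\zeta|\le\frac18$ and $|\im\widehat\zeta|\le\frac3{16}$, so $|\widehat\zeta|\le\frac14$. On these disks $\Phi$ is analytic, and so the zeros of $q$ are zeros of $w=q\Phi$. Tameness gives $\rs\le(N+1)d\le CL^2\ell$.

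\emph{Step 2: the error has a single scale.} Let $\gamma_\nu=\gamma(w\circ\psi_\nu)$ and $\Gamma=\max_\nu\gamma_\nu$. Applying Lemma \ref{lem:tame}(b) on the common arcs of Lemma \ref{lem:charts} shows that $\gamma_{\nu-1}$ and $\gamma_\nu$ differ by a factor of at most $(24\cdot72)^d$. Consequently,
\begin{equation}\label{eq:scale}
\gamma_\nu\ge e^{-CdL}\,\Gamma,\qquad\nu=0,\dots,N.
\end{equation}
The same lemma gives $|E|\le\Gamma$ on the axis. Since $w(\infty)=0$, it also gives $|E(\ii\omega)|\le\Gamma\rho/|\omega|$ for $|\omega|\ge6\rho$. Together,
\begin{equation}\label{eq:upper}
|E(\ii\omega)|\le7\,\Gamma\,|\chi(\ii\omega)|,\qquad\omega\in\R.
\end{equation}

\emph{Step 3: comparison with $G$.} This step is a weighted variant of the classical lower bounds obtained from a large number of interpolation points, cf.~\cite{Levin,BSW}. Let $q_1$ be the factor of $q$ that remains after the stray poles are removed, and let $y$ be the denominator of $G$. Then $\deg y\le\deg q_1$. We scale $y$ so that $x=y/q_1^\#$ has maximum modulus one on the axis. The function
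\[
f_-=(\Hh-G)\,x\,\frac{q}{q^\#}=\frac{py-qGy}{q_1^\#q^\#}
\]
is bounded and analytic in the closed left half plane. By \eqref{eq:ML}, the function
\[
f_+=E\,x\,\chi\,\frac{q}{q^\#}=\Phi\,y\,\chi\,\frac{q^\#}{q_1^\#}
\]
is analytic in the closed right half plane, and it is $O(s^{-2})$. Cauchy's theorem for $f_-(s)\overline{f_+(-\bar s)}$ in $\C_-$ yields $\int(\Hh-G)x\,\overline{Ex\chi}\dd\omega=0$. Here and below the integrands are evaluated at $\ii\omega$. Hence
\[
\int|Ex|^2\,\overline\chi\dd\omega=\int(H-G)x\,\overline{Ex\chi}\dd\omega .
\]
Taking real parts and using $|x|\le1$ and \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:compare}
\int|Ex\chi|^2\dd\omega\le7\,\Gamma\int|H-G|\,|\chi|^2\dd\omega.
\end{equation}

\emph{Step 4: $x$ is not concentrated.} Choose $\nu$ and $\zeta_0\in[-\frac18,\frac18]$ with $|x(\psi_\nu(\zeta_0))|=1$. Let $\widehat\zeta_j$ be the preimages under $\psi_\nu$ of the zeros $\widehat\lambda_j$ of $q_1$. Each $\widehat\zeta_j$ has distance at least $\frac1{12}$ from $I$. This is clear if $|\widehat\zeta_j|>\frac14$, which always holds for $\nu=0$. In the remaining case $\Delta(\im\widehat\lambda_j)\ge\frac34\Delta_\nu$, and so $|\im\widehat\zeta_j|>\frac18$ because $\widehat\lambda_j$ is not stray.

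The maximum principle for $x$ in $\C_-$ and for $y/q_1$ in $\C_+$ gives
\[
|x(\psi_\nu(\zeta))|\le\max\Big\{1,\ \prod_j\frac{|\zeta-\widehat\zeta_j|}{|\bar\zeta-\widehat\zeta_j|}\Big\}.
\]
If $\zeta$ is within $1/(24r)$ of $I$, each factor is at most $1+2/r$, so the product is at most $e^2$. Cauchy's estimate gives $|(x\circ\psi_\nu)'|\le180r$ on $I$. Therefore $|x\circ\psi_\nu|\ge\frac12$ on the interval $J=[\zeta_0,\zeta_0+\frac1{360r}]\subset I$.

\emph{Step 5: conclusion.} On $I$ we have $|\chi\circ\psi_\nu|^2|\psi_\nu'|\ge\rho/2$ if $\nu=0$, and $|\chi\circ\psi_\nu|^2|\psi_\nu'|\ge\Delta_\nu/101$ otherwise. By Lemma \ref{lem:charts}, both bounds are at least $e^{-CL}\rho$. We integrate over the subset of $J$ provided by Lemma \ref{lem:tame}(b) and use \eqref{eq:scale}:
\[
\int|Ex\chi|^2\dd\omega\ge e^{-CL}\rho\cdot\frac{|J|}{8}\,\gamma_\nu^2\Big(\frac{|J|}{24}\Big)^{2d}\ge\rho\,\Gamma^2e^{-Cd(L+\log r)}.
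\]
Combined with \eqref{eq:compare}, this gives
\[
\Gamma\le e^{Cd(L+\log r)}\,\frac1{\pi\rho}\int|H-G|\,|\chi|^2\dd\omega .
\]
Inserting this bound into \eqref{eq:upper} proves \eqref{eq:main}.
\end{proof}

The pointwise estimate controls both of the usual system norms.

\begin{corollary}\label{cor:norms}
On the event of Theorem \ref{thm:main}, every stationary model $\Hh$ of order $1\le r<n$ satisfies
\begin{align}
\|H-\Hh\|_{\Ht}&\le\cK\inf_{G\in\cR_{r-\rs}}\|H-G\|_{\Ht},\label{eq:H2}\\
\|H-\Hh\|_{\Hi}&\le\cK\inf_{G\in\cR_{r-\rs}}\|H-G\|_{\Hi}\le2n\,\cK\,\sigma_{r-\rs+1}(H).\label{eq:Hinf}
\end{align}
\end{corollary}

\begin{proof}
By the Cauchy--Schwarz inequality and $|\chi|\le1$, the integral in \eqref{eq:main} is at most $\frac2\rho\|H-G\|_{\Ht}\|\chi\|_{\Ht}$. Since $\|\chi\|_{\Ht}^2=\rho/2$, we get \eqref{eq:H2}. The same integral is at most $\|H-G\|_{\Hi}$. Finally, for $0\le m<n$ the balanced truncation bound \cite{Glover} provides $G\in\cR_m$ with $\|H-G\|_{\Hi}\le2n\,\sigma_{m+1}(H)$.
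\end{proof}

The number $\rs$ can be read off from the poles of $\Hh$ and $H$. If it is zero, the comparison is with the global optimum of the same order. For an a priori statement, $\rs$ may be replaced by $r_*=\lceil CL^2\ell\rceil$ whenever $r\ge r_*$.

\subsection{Specific pole regions}

\subsubsection{Sectors}

Suppose that $-\re\lambda_j\ge\vartheta|\lambda_j|$ and $|\lambda_j|\ge\rho/\kappa$ for all $j$, where $0<\vartheta\le1\le\kappa$. This is typical of discretized parabolic equations. Then $\Delta(\omega)\ge\vartheta\max\{|\omega|,\rho/\kappa\}$, and so
\[
L\le\frac2\vartheta\,\big(1+\log(2\kappa)\big).
\]
For fixed $\vartheta$, both $\log\cK$ and $r_*$ are therefore $O(\log^3\frac{n\kappa}{\eps\delta})$. If $\kappa$ is fixed as well, then $\log\cK=O(\log^2\frac n{\eps\delta})$ and $r_*=O(\log\frac n{\eps\delta})$. In particular, by \eqref{eq:Hinf}, all stationary models inherit any geometric decay of the Hankel singular values, with the same rate and a quasi-polynomial prefactor.

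\subsubsection{Disks and half planes}

Let $\psi$ be a M\"obius map from $\C_-$ onto a disk or half plane $\mathbb{A}$. For systems with poles in $\mathbb{A}$, Borghi and Breiten \cite[Section 3]{BB} use the norm $\|(F\circ\psi)(\psi')^{1/2}\|_{\Ht}$. For the unit disk and the Cayley map, this is the discrete time $\Ht$ norm. The transformation $F\mapsto(F\circ\psi)(\psi')^{1/2}$ sends $1/(z-\lambda)$ to a nonzero constant multiple of $1/(s-\psi^{-1}(\lambda))$. It preserves the degree of strictly proper functions with poles in $\mathbb{A}$, as well as the perturbation model of Assumption \ref{ass}. Hence \eqref{eq:H2} also holds in this norm, with $L$ and $\rs$ computed from the transformed poles.

\section{A system with a poor local minimizer}\label{sec:example}

We now show that the perturbation cannot be omitted. The systems below have $L\le C$ and $n=2r+1$. If Corollary \ref{cor:norms} held for them with $\ell=O(\log n)$, it would give a factor $\exp(O(\log^2r))$ and a loss of $O(\log r)$ in the order.

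\begin{proposition}\label{prop:bad}
For every sufficiently large $r$, there is a real transfer function $H$ with $2r+1$ simple poles in $[-2,-\frac12]$ for which \eqref{eq:problem} has a strict local minimizer $\Hh$ of order $r$ with
\[
\|H-\Hh\|_{\Ht}\ge0.99\,\|H\|_{\Ht},\qquad\text{while}\qquad
\inf_{G\in\cR_{\lfloor r/2\rfloor}}\|H-G\|_{\Ht}\le e^{-cr}\|H\|_{\Ht}.
\]
\end{proposition}

\begin{proof}
Let $n=2r+1$ and $H_*(s)=(1+s)^{-n}$. Integration over $|\omega|\le n^{-1/2}$ gives $\|H_*\|_{\Ht}\ge cn^{-1/4}$. We first show that $H_*$ has a good approximant of order at most $r/2$.

Let $m$ be the largest multiple of $4$ with $m\le r/2$. For large $r$ we have $n\le5m$. The Taylor polynomial $T$ of $H_*$ at $0$ of degree $m-2$ satisfies
\[
|(H_*-T)(\ii\omega)|\le\binom{n+m-2}{m-1}|\omega|^{m-1}\le2^{6m}|\omega|^{m-1}.
\]
Put $F(s)=1/(1+(2^7s)^m)$, so that $0<F\le1$ at all points $\ii\omega$, and write
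\[
H_*-TF=F\,(H_*-T)+(1-F)H_*.
\]
At $\ii\omega$, the first term has modulus at most $2^{7-m}\min\{1,|\omega|^{-1}\}$. The second has modulus at most $2^{-m}$ for $|\omega|\le2^{-8}$, and at most $(1+2^{-16})^{-r}(1+\omega^2)^{-1/2}$ otherwise. The stable part $G\in\cR_m$ of $TF$ is its orthogonal projection onto $\Ht$. Hence $\|H_*-G\|_{\Ht}\le Ce^{-cr}$.

It now suffices to find systems $H$ arbitrarily close to $H_*$ that have strict local minimizers of arbitrarily small norm. Choose distinct real $\lambda_1,\dots,\lambda_n$ near $-1$ and let $P(s)=\prod_j(s-\lambda_j)$. Then $1/P$ can be made as close to $H_*$ as we wish. For $\tau>2$, the function
\[
E(s)=\frac1{P(s)}\prod_{j=1}^r\frac{(1-s/(j\tau))^3}{1+s/(j\tau)}
\]
is strictly proper. Let $H$ be the sum of its principal parts at $\lambda_1,\dots,\lambda_n$, and let $\Hh=H-E$. As $\tau\to\infty$, the residues of $H$ tend to those of $1/P$. The model $\Hh$ has the simple poles $-j\tau$, with nonzero residues of size $O(\tau^{1-n})$. Thus $H\to1/P$ and $\Hh\to0$ in $\Ht$.

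Finally, let $\Hh_h$ arise from $\Hh$ by adding a small vector $h\in\C^{2r}$ to its poles and residues. The first and second derivatives of $\Hh_h$ at $h=0$ lie in the span of the functions $(s+j\tau)^{-i}$ with $1\le i\le3$. These are orthogonal to $E$, because $E$ has a triple zero at each $j\tau$. Therefore
\[
\|H-\Hh_h\|_{\Ht}^2=\|E\|_{\Ht}^2+\|\Hh_h-\Hh\|_{\Ht}^2+O(\|h\|_2^3).
\]
The residues of $\Hh$ are nonzero, so the $2r$ first derivatives are linearly independent. The middle term is thus at least a positive multiple of $\|h\|_2^2$, and $\Hh$ is a strict local minimizer.
\end{proof}

\section{Conclusions}

Local $\Ht$ optimality does not by itself guarantee an accurate reduced model. However, consider any box of relative width $\eps$ in the space of residues. For all but a fraction $\delta$ of the systems in this box, every stationary model obeys an error bound in terms of the global optimum and of the Hankel singular values. The bounds refer to the perturbed system and to exact stationary points, and they do not assert that IRKA converges. We have not tried to optimize the constants. It remains open whether $\cK$ can be made polynomial, whether the loss $\rs$ can be removed, and whether the result extends to systems with several inputs and outputs.

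\end{document}
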